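\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Af}{\mathbb A}
\newcommand{\ma}{\widetilde{\alpha}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\re}{Re}

\title{Minimal exponents of threefold hypersurface singularities and log resolutions}
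\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the open question whether the minimal exponent of a hypersurface singularity is computed by an exceptional divisor on every log resolution. We prove that it is, in any dimension, if the minimal exponent is less than $1+1/d$, where $d$ is the multiplicity, or if the Hessian has corank at most four. In particular, the question is settled for all hypersurfaces in smooth varieties of dimension at most four.
\end{abstract}

\section{Introduction}\label{sec:1}

A basic link between $D$-modules and birational geometry is the theorem of Lichtin \cite{Lichtin} and Koll\'ar \cite{Kollar}: the largest root of the Bernstein--Sato polynomial $b_f(s)$ is minus the log canonical threshold of $f$. This root can therefore be read from any log resolution. For rational singularities it is always $-1$, and the interesting invariant is Saito's minimal exponent \cite{Saito93}, the negative of the largest root of $b_f(s)/(s+1)$. It is natural to ask whether this invariant also appears on every log resolution.

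Let us fix the notation needed to make the question precise. Let $X$ be a smooth complex variety of dimension $n$ and $Z\subset X$ a reduced hypersurface. We denote by $\ma_p(Z)$ its minimal exponent at a singular point $p$. By a log resolution we mean a proper birational morphism $\pi\colon Y\to X$ from a smooth variety, which is an isomorphism over $X\setminus Z$, such that $\pi^*Z$ has simple normal crossings and the strict transform $\widetilde Z$ is smooth. We write
\begin{equation}
\pi^*Z=\widetilde Z+\sum_i N_iE_i,\qquad K_{Y/X}=\sum_i(\nu_i-1)E_i ,
\end{equation}
where the $E_i$ are the exceptional divisors. By Lichtin's estimate \cite{Lichtin}, every root of the Bernstein--Sato polynomial is a negative integer or has the form $-(\nu_i+l)/N_i$ with $l\in\ZZ_{\ge0}$. Musta\c{t}\u{a} and Popa \cite{MP} proved $\ma_p(Z)\ge\min_i\nu_i/N_i$. Koll\'ar \cite[Remark 10.8]{Kollar} had observed that this minimum depends on $\pi$, so equality fails in general. What remains is whether
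\begin{equation}\label{eq:question}
\ma_p(Z)=\frac{\nu_i}{N_i}\quad\text{for some } i .
\end{equation}
Chen and Musta\c{t}\u{a} \cite[Introduction]{CM} single this out as an outstanding open question. The answer is classical for $\ma_p(Z)\le1$, so the question concerns rational singularities. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p$ be a singular point of $Z$ of multiplicity $d$. Assume one of the following conditions.
\begin{enumerate}
\item $\ma_p(Z)<1+1/d$.
\item The Hessian at $p$ of a local equation of $Z$ has corank at most $4$. This holds in particular if $n\le4$.
\end{enumerate}
Then every log resolution of $(X,Z)$ has an exceptional divisor $E_i$ such that $p\in\pi(E_i)$ and $\ma_p(Z)=\nu_i/N_i$.
\end{theorem}

The singularity need not be isolated, and no non-degeneracy is assumed. We do not answer the question in general: for $n\ge5$ there are singularities which satisfy neither condition.

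We deduce the theorem from the stronger fact that $-\ma_p(Z)$ is an actual pole of a motivic zeta function. The difficulty is that beyond the log canonical threshold the relevant integrals are no longer positive, and their terms may cancel. We restore positivity by decomposing the ambient space into lines. Write the equation as a Weierstrass polynomial $P(y,x)$ of degree $d$ in $x$. From the differences of its roots we define a rational number $\kappa$. For $-1-1/d<s<-1$, the regularized integral of $|P|^{2s}$ over each line is negative, because the Hermitian form on the twisted cohomology of the punctured line is definite. A quantitative form of this fact gives $\ma=\kappa$ (Theorem \ref{thm:analytic}). We then decompose the contact loci of $P$ according to the clusters of roots. In the same range, all pieces contribute with the same sign in the top degree (Theorem \ref{thm:arcs}).

Let us mention the closest earlier work and the sources of our tools. We use the theorem of Davis, L\H{o}rincz and Yang \cite{DLY} that the minimal exponent is detected by the archimedean zeta function. The Hermitian form is the one studied by Deligne and Mostow \cite{DM}. Resolving the discriminant is Jung's classical method, and estimates of integrals by clusters of roots appear in the work of Phong, Stein and Sturm \cite{PSS}. The $p$-adic counterpart of our problem is the comparison of the minimal exponent with the motivic oscillation index. It was solved for non-rational singularities in \cite{CMN}. Thom--Sebastiani sums and simple singularities were studied in \cite{NV}, and certain polynomials of degree at most three in at most four variables in \cite{CN}.

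\section{Basic notions and known results}\label{sec:2}

In this section we recall the results that we need, and reduce \eqref{eq:question} to a statement on arcs. Let $f$ be a non-zero regular function on a smooth variety $V$ of dimension $n$, with $f(p)=0$ and $df(p)=0$. The minimal exponent $\ma_p(f)$ depends only on the ideal generated by $f$ in the henselian local ring at $p$. We will use the following facts.
\begin{enumerate}
\item $\lct_p(f)=\min\{\ma_p(f),1\}$ \cite[Theorem 10.6]{Kollar}.
\item $\ma_{(p,0)}(f+z^a)=\ma_p(f)+1/a$ for a new variable $z$ and $a\ge2$ \cite{Saito94}.
\item Give positive weights $w_1,\dots,w_n$ to local coordinates at $p$, and let ${\rm wt}(f)$ be the smallest weight of a monomial of $f$. Then \cite[Proposition 2.1]{CDM} gives
\begin{equation}\label{eq:weights}
\ma_p(f)\le (w_1+\dots+w_n)/{\rm wt}(f).
\end{equation}
In particular $\ma_p(f)\le n/d$ if $f$ has multiplicity $d$.
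\end{enumerate}

For a test function $\varphi$, let $\mathcal Z(\varphi;s)$ be the meromorphic continuation of $\int|f|^{2s}\varphi$.

\begin{theorem}[{\cite[Theorem 1.1]{DLY}}]\label{thm:DLY}
Let $\varphi$ range over the test functions supported in a sufficiently small neighbourhood of $p$. Then the largest pole of the functions $\mathcal Z(\varphi;s)/\Gamma(s+1)$ is $-\ma_p(f)$.
\end{theorem}

Next we turn to arcs. A cylinder $C$ in the arc space of $V$ is the inverse image of a constructible set $C_m$ of arcs modulo $t^m$. We put $\codim C=nm-\dim C_m$ and $\mu(C)=[C_m]\LL^{-nm}$. Here $[\,\cdot\,]$ is the virtual Poincar\'e polynomial and $\LL=[\Af^1]$. We normalize degrees by $\deg\LL=1$. Thus
\begin{equation}\label{eq:leading}
\mu(C)=c\,\LL^{-\codim C}+(\text{terms of lower degree}),
\end{equation}
where $c$ is the number of irreducible components of $C_m$ of maximal dimension.

Let $B\to V$ be a proper birational morphism from a smooth variety, which is an isomorphism outside a simple normal crossing divisor $\sum F$. Write $K_{B/V}=\sum(\nu_F-1)F$. The arcs on $V$ whose lifts have prescribed finite orders $a_F$ along the divisors $F$ form a cylinder. If it is non-empty, its codimension is $\sum a_F\nu_F$ \cite[Theorem 2.1]{ELM}.

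\begin{definition}
Let $A_m$ be the set of arcs along which $\ord f\ge m$. For $m\ge2$ we set
\begin{equation}
D_m(V,f)=\LL\,\mu(A_m)-\mu(A_{m-1}).
\end{equation}
The contribution of a cylinder $C\subset A_{m-1}$ to $D_m$ is $\LL\,\mu(C\cap A_m)-\mu(C)$.
\end{definition}

The arcs through smooth points of $\{f=0\}$ contribute zero. Jet schemes commute with \'etale base change, so we obtain the following.

\begin{lemma}\label{lem:etale}
Let $T\subset V$ be a closed subset containing the singular locus of the hypersurface $\{f=0\}$. If $V'\to V$ is \'etale and is an isomorphism over $T$, then $D_m(V',f)=D_m(V,f)$.
\end{lemma}

Below, ``for all sufficiently divisible $m$'' means ``for all positive multiples $m$ of some integer $M\ge2$''.

\begin{definition}\label{dfn:jet}
We say that $f$ has \emph{jet exponent} $\sigma>0$ at $p$ if every \'etale neighbourhood of $p$ is dominated by an \'etale neighbourhood $V'$ such that
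\begin{equation}\label{eq:deg}
\deg D_m(V',f)=1-\sigma m\quad\text{for all sufficiently divisible }m .
\end{equation}
\end{definition}

This property depends only on the ideal generated by $f$ in the henselian local ring at $p$.

\begin{proposition}\label{prp:divisor}
Assume that a local equation $f$ of the reduced hypersurface $Z\subset X$ has jet exponent $\sigma$ at $p$. Then every log resolution has an exceptional divisor $E_i$ with $p\in\pi(E_i)$ and $\nu_i/N_i=\sigma$.
\end{proposition}

\begin{proof}
Remove from $X$ the sets $\pi(E_i)$ which do not contain $p$. Choose an \'etale neighbourhood $V'$ satisfying \eqref{eq:deg}, and pull back the resolution to it. Consider the zeta function
\[
\zeta(T)=\sum_{m\ge0}\mu(\ord f=m)\,T^m
\]
on $V'$. By the formula of Denef and Loeser \cite{DL}, it is rational and its denominator divides
\[
(1-\LL^{-1}T)\prod_i(1-\LL^{-\nu_i}T^{N_i}),
\]
where $i$ runs over the components of the pull-backs of the $E_i$. The first factor occurs only once, because $\widetilde Z$ is smooth. Up to a polynomial in $T$ we have
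\[
\sum_{m\ge2} D_mT^m=(\LL-T)\sum_{m\ge0}\mu(A_m)T^m=\frac{\LL-T}{1-T}\bigl(\mu(A_0)-T\zeta(T)\bigr).
\]
So the factor $1-\LL^{-1}T$ cancels. By partial fractions, for large $m$ divisible by all $N_i$ we have
\[
D_m=\sum_\tau p_\tau(m)\LL^{-\tau m},
\]
where $\tau$ runs over $\{0\}\cup\{\nu_i/N_i\}$ and the $p_\tau$ are polynomials in $m$. Hence $\deg D_m=-\tau_0m+O(1)$, where $\tau_0$ is the smallest $\tau$ with $p_\tau\neq0$. Comparing with \eqref{eq:deg} gives $\tau_0=\sigma$.
\end{proof}

The proof also shows that $\zeta(\LL^{-s})$ has a pole with real part $-\sigma$.

\begin{proposition}\label{prp:easy}
\begin{enumerate}
\item If $\ma_p(f)<1$, then $f$ has jet exponent $\ma_p(f)$ at $p$.
\item If $f$ has jet exponent $\sigma$ at $p$ and $a\ge2$, then $f+z^a$ has jet exponent $\sigma+1/a$ at $(p,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $\sigma=\ma_p(f)$. On any sufficiently small \'etale neighbourhood we have $\lct(f)=\sigma$. The codimension formula above gives $\codim A_m\ge\sigma m$, with equality for sufficiently divisible $m$. For these $m$ we have $\deg\LL\mu(A_m)=1-\sigma m$, whereas $\deg\mu(A_{m-1})\le\sigma-\sigma m$. Since $\sigma<1$, we obtain \eqref{eq:deg}.

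(ii) We first show that for $m$ divisible by $a$,
\begin{equation}\label{eq:power}
D_m(V\times\Af^1,f+z^a)=\LL^{-m/a}D_m(V,f).
\end{equation}
The arcs with $\ord z\ge m/a$ contribute the right-hand side. Suppose that $\ord z=j<m/a$, and write $z=\sum z_lt^l$. Then $aj\le m-2$, so $q=m-1-(a-1)j$ is greater than $j$. The coefficient $z_q$ does not occur in $z^a$ modulo $t^{m-1}$. It occurs in the coefficient of $t^{m-1}$ only through the term $az_j^{a-1}z_q$. Hence these arcs contribute zero, and \eqref{eq:power} follows.

Now let $W$ be an \'etale neighbourhood of $(p,0)$. Choose $V'$ satisfying \eqref{eq:deg} which dominates $W\cap\{z=0\}$. The \'etale map $W\times_VV'\to V'\times\Af^1$ has a section over $V'\times\{0\}$. After removing the rest of the inverse image of $V'\times\{0\}$, it becomes an isomorphism over this set. We conclude by Lemma \ref{lem:etale} and \eqref{eq:power}.
\end{proof}

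\section{Minimal exponents of Weierstrass polynomials}\label{sec:3}

In this section we define the invariant $\kappa$ and state our results on it. Let $U$ be a smooth connected variety of dimension $n-1$ with a point $0$. Let $P(y,x)\in\mathcal O(U)[x]$ be monic of degree $d\ge2$, with $P(0,x)=x^d$. We assume that $\{P=0\}$ is singular at the origin $(0,0)$ and that
\begin{equation}\label{eq:lc}
\ma:=\ma_{(0,0)}(P)\ge1 .
\end{equation}
Then $P$ is reduced, so its discriminant $\Delta\in\mathcal O(U)$ is non-zero. For a point $y$ with $\Delta(y)\ne0$, let $r_1,\dots,r_d$ be the roots of $P(y,\cdot)$. For real $\sigma$ we set
\begin{equation}\label{eq:W}
\begin{gathered}
\delta_i=\min_{j\ne i}|r_i-r_j|,\qquad H_i=\delta_i\prod_{j\ne i}|r_i-r_j|,\\
W(y,\sigma)=\sum_{i=1}^d\delta_i^2H_i^{-2\sigma}.
\end{gathered}
\end{equation}

Take a proper birational morphism $B\to U$ from a smooth variety, which is an isomorphism over $\{\Delta\ne0\}$, such that the zero set of $\Delta$ on $B$ is a simple normal crossing divisor $\sum F$. After shrinking $U$, we may and will assume that the image of every $F$ contains $0$.

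Near a point of $B$, let $z_1,\dots,z_q$ be local equations of the components $F_1,\dots,F_q$ through it. After extracting $d!$-th roots of the $z_l$, the roots $r_i$ become single-valued. They are bounded, hence holomorphic. Each difference $r_i-r_j$ divides $\Delta$, so
\begin{equation}\label{eq:monomial}
r_i-r_j=(\text{unit})\cdot\prod_l z_l^{\ord_{F_l}(r_i-r_j)},\qquad \ord_{F_l}(r_i-r_j)\in\tfrac1{d!}\ZZ_{\ge0}.
\end{equation}
If the difference of two monomials multiplied by units is again of this form, then one of the two monomials divides the other. So for fixed $i$, the exponent vectors in \eqref{eq:monomial} are totally ordered. Put
\begin{equation}
\rho_i(F)=\max_{j\ne i}\ord_F(r_i-r_j),\qquad h_i(F)=\rho_i(F)+\sum_{j\ne i}\ord_F(r_i-r_j).
\end{equation}
Up to renumbering, these numbers do not depend on the chosen point of $F$. Locally $\delta_i$ is comparable to $\prod|z_l|^{\rho_i(F_l)}$, and $H_i$ is comparable to $\prod|z_l|^{h_i(F_l)}$.

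\begin{definition}\label{dfn:kappa}
We set
\begin{equation}
\kappa=\min\Bigl\{\frac{\nu_F+\rho_i(F)}{h_i(F)}\ \Bigm|\ F,\ i\text{ with }h_i(F)>0\Bigr\}.
\end{equation}
\end{definition}

The change of variables formula on $B$ gives the following description, which shows that $\kappa$ does not depend on $B$.

\begin{lemma}\label{lem:integrable}
If $\sigma<\kappa$, then $W(\cdot,\sigma)$ is locally integrable on $U$. If $\sigma\ge\kappa$, it is not integrable on any neighbourhood of $0$.
\end{lemma}

We can now state the two results from which Theorem \ref{thm:main} will follow. They are proved in Sections \ref{sec:4} and \ref{sec:5}.

\begin{theorem}\label{thm:analytic}
We have $\kappa\ge1$ and $\ma\ge\min\{\kappa,3/2\}$. If $\kappa<1+1/d$, then $\ma=\kappa$. Consequently, $\kappa=\ma$ whenever $\ma\le1+1/d$ and $\ma<3/2$.
\end{theorem}

\begin{theorem}\label{thm:arcs}
If $\kappa<1+1/d$, then $\deg D_m(U\times\Af^1,P)=1-\kappa m$ for all sufficiently divisible $m$.
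\end{theorem}

\begin{corollary}\label{cor:jet}
Let $f$ have a singular point $p$ of multiplicity $d$, with $\ma_p(f)<1+1/d$. Then $f$ has jet exponent $\ma_p(f)$ at $p$.
\end{corollary}

\begin{proof}
By Proposition \ref{prp:easy} (i) we may assume $\ma_p(f)\ge1$. By the henselian Weierstrass preparation theorem, we may replace $f$ by a polynomial $P$ of degree $d$ as above.

Let $V'$ be an \'etale neighbourhood of the origin in $U\times\Af^1$. The hypersurface $\{P=0\}$ is finite over $U$ and has only one point over $0$. So after replacing $U$ by an \'etale neighbourhood of $0$, the map $V'\to U\times\Af^1$ has a section over $\{P=0\}$. We shrink $U$ further as required above. After removing the rest of the inverse image of $\{P=0\}$, the map is an isomorphism over $\{P=0\}$. The result now follows from Lemma \ref{lem:etale} and Theorems \ref{thm:analytic} and \ref{thm:arcs}.
\end{proof}

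Together with Proposition \ref{prp:divisor}, this proves Theorem \ref{thm:main} in case (i). By Proposition \ref{prp:easy} (ii), the conclusion also holds for $f+z_1^{a_1}+\dots+z_r^{a_r}$ with $f$ as in the corollary. The minimal exponents of these sums can be arbitrarily large.

\begin{remark}
The equality $\ma=\kappa$ can fail at $\kappa=1+1/d$. For $P=x^d+y_1^2+y_2^2+y_3^2$ we have $\kappa=1+1/d$ and $\ma=3/2+1/d$.
\end{remark}

\section{Proof of Theorem \ref{thm:analytic}}\label{sec:4}

We first work on one line. Let $P(x)=\prod_{i=1}^d(x-r_i)$ have distinct roots. We define $\delta_i$, $H_i$ and $W(\sigma)$ by \eqref{eq:W}, and denote the area measure on $\CC$ by $dA$. For a test function $\varphi$, let $J(s)$ be the meromorphic continuation of $\int\varphi|P|^{2s}dA$.

\begin{lemma}\label{lem:upper}
Assume that the roots lie in a fixed bounded set.
\begin{enumerate}
\item The function $(s+1)J(s)$ is holomorphic on the strip $-3/2<\re s<-1/2$. On compact subsets of the strip we have
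\[
|(s+1)J(s)|\le C\,W(-\re s).
\]
Here $C$ depends on $\varphi$ only through its $C^1$-norm, and is independent of the roots.
\item Assume that $\varphi\ge0$, and that $\varphi=1$ on the discs $|x-r_i|\le\delta_i/2$. Then $(s+1)J(s)\ge c\,W(-s)$ for $-1<s<-1/2$, where $c>0$ depends only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The discs $|x-r_i|<\delta_i/2$ are disjoint. On the $i$-th disc put $x=r_i+\delta_i\xi$. Then $|P|=H_i|\xi||u(\xi)|$, where
\[
u(\xi)=\prod_{j\ne i}\Bigl(1+\frac{\delta_i\xi}{r_i-r_j}\Bigr).
\]
For $|\xi|\le1/2$, the functions $u$, $1/u$ and $u'$ are bounded in terms of $d$. With $g=\varphi|u|^{2s}$, the integral over this disc equals
\[
\delta_i^2H_i^{2s}\Bigl(\frac{\pi\,4^{-s-1}g(0)}{s+1}+\int_{|\xi|\le1/2}|\xi|^{2s}\bigl(g(\xi)-g(0)\bigr)dA\Bigr).
\]
The last integral is bounded on compact subsets of $\re s>-3/2$, since $g$ is uniformly Lipschitz. This gives (i) for the discs. The lower bound for $|u|^{2s}$ gives (ii).

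Now let $x$ lie outside the discs, let $r_i$ be a root nearest to $x$, and put $\tau=|x-r_i|\ge\delta_i/2$. For every $j$ we have $|x-r_j|\ge\tau$ and $|x-r_j|\ge|r_i-r_j|/2$. Use the first inequality for $r_i$ and its nearest neighbour, and the second for the other roots. We obtain
\[
|P(x)|\ge2^{-d}H_i(\tau/\delta_i)^2 .
\]
Since $4\re s<-2$, the integral of $|P|^{2\re s}$ over these points is at most a constant times $\delta_i^2H_i^{2\re s}$.
\end{proof}

The integral $I(s)=\int_\CC|P|^{2s}dA$ converges for $-1<\re s<-1/d$, and continues meromorphically to the left. The next proposition is the key step.

\begin{proposition}\label{prp:negative}
For $0<\gamma<1/d$ we have
\begin{equation}
I(-1-\gamma)\le-c\,W(1+\gamma).
\end{equation}
The constant $c>0$ is independent of the roots, and can be chosen uniformly for $\gamma$ in a compact subset of $(0,1/d)$.
\end{proposition}

\begin{proof}
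Let $\Sigma=\CC\setminus\{r_1,\dots,r_d\}$. A multivalued form on $\Sigma$ is said to be of type $\pm$ if it is $P^{\mp\gamma}$ times a single-valued smooth form. Complex conjugation exchanges the two types. Since $0<d\gamma<1$, the monodromy of $P^{\gamma}$ is non-trivial at all $d+1$ punctures, including $\infty$. Hence the first de Rham cohomology of each type has dimension $-\chi(\Sigma)=d-1$. Moreover, near each puncture a closed $1$-form has a unique primitive of the same type.

Choose small disjoint discs $D_v$ around the punctures $v$. For closed $1$-forms $\alpha$ of type $+$ and $\beta$ of type $-$, put
\[
\langle\alpha,\beta\rangle=\int_{\Sigma\setminus\bigcup D_v}\alpha\wedge\beta+\sum_v\int_{\partial D_v}u_v\beta ,
\]
where $u_v$ is the primitive of $\alpha$ near $v$. By Stokes' theorem this is independent of the discs, and vanishes if $\alpha$ or $\beta$ is exact.

Let $\omega=P^{-1-\gamma}dx$, which is of type $+$. Let $\mathcal H$ be the $(d-1)$-dimensional space of forms
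\[
\eta=P^\gamma\sum_{k=1}^d\frac{a_k}{x-r_k}\,dx,\qquad \sum_k a_k=0 .
\]
They are of type $-$, and they are square integrable because $0<\gamma<1/d$. Let $(\ ,\ )$ be the $L^2$ product of their coefficients with respect to $dA$, and put $b_k=1/P'(r_k)$. We claim that
\begin{align}
\langle\omega,\overline\omega\rangle&=-2\ii\,I(-1-\gamma),\label{eq:p1}\\
\langle\overline{\eta'},\eta\rangle&=2\ii\,(\eta,\eta')\qquad(\eta,\eta'\in\mathcal H),\label{eq:p2}\\
\langle\omega,\eta\rangle&=-\frac{2\pi\ii}{\gamma}\sum_k a_kb_k .\label{eq:p3}
\end{align}

To prove \eqref{eq:p1}, put $s=-1-\gamma$ and write $\omega=\sum_lc_l(x-r_k)^{s+l}dx$ near $r_k$. The boundary term on the circle of radius $\e$ is
\[
-2\ii\,\pi\sum_l\frac{|c_l|^2\e^{2(s+l+1)}}{s+l+1}.
\]
This is $-2\ii$ times the analytic continuation of the integral of $|P|^{2s}$ over the disc. The boundary term at $\infty$ tends to zero as the disc shrinks, so \eqref{eq:p1} follows.

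In \eqref{eq:p2} the boundary terms are $O(\e^{2\gamma})$ at the roots, and $O(R^{2d\gamma-2})$ on the circle $|x|=R$. They all tend to zero.

In \eqref{eq:p3} we have $\omega\wedge\eta=0$, and the boundary terms are residues. Near $r_k$ the primitive of $\omega$ is $-\gamma^{-1}b_kP^{-\gamma}(1+O(x-r_k))$, which gives the residue $-a_kb_k/\gamma$. There is no residue at $\infty$. This proves the claim.

By \eqref{eq:p2}, the map $\eta\mapsto[\overline\eta]$ from $\mathcal H$ to the cohomology of type $+$ is injective. By dimension it is bijective. So $[\omega]=[\overline{\eta_0}]$ for some $\eta_0\in\mathcal H$. Then \eqref{eq:p1} and \eqref{eq:p2} give $I(-1-\gamma)=-\|\eta_0\|^2$. By \eqref{eq:p2}, \eqref{eq:p3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
-I(-1-\gamma)\ge\frac{\pi^2}{\gamma^2}\,\frac{|\sum_ka_kb_k|^2}{\|\eta\|^2}\qquad(0\ne\eta\in\mathcal H).
\end{equation}

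It remains to choose $\eta$. Fix $i$. We first find $j\ne i$ such that
\begin{equation}\label{eq:j}
|r_i-r_j|\le6^d\delta_i,\qquad|b_i-b_j|\ge|b_i| .
\end{equation}
For this purpose we may assume $r_i=0$ and $\delta_i=1$. Put $Q(x)=x\prod_{k\ne i}(1-x/r_k)$, so that $b_k/b_i=1/Q'(r_k)$. For $R=2^d3^l$ with $0\le l\le d-1$, the $d$ intervals $(2R/3,2R)$ are disjoint. Choose $R$ such that this interval contains no $|r_k|$. On $|x|=R$ every factor $|1-x/r_k|$ is at least $1/2$, and the factor with $|r_k|=1$ is at least $R-1$. Therefore
\[
\Bigl|\sum_{|r_k|<R}\frac{b_k}{b_i}\Bigr|=\Bigl|\frac1{2\pi}\int_{|x|=R}\frac{dx}{Q}\Bigr|\le\frac{2^{d-2}}{R-1}<1 .
\]
The term with $k=i$ equals $1$, so another term $b_j/b_i$ has negative real part. This gives \eqref{eq:j}.

Take $a_i=1$, $a_j=-1$ and all other $a_k=0$. Substitute $x=r_i+(r_j-r_i)\xi$. By the first inequality in \eqref{eq:j},
\[
|P(x)|\le C\,H_i\,|\xi|\,|\xi-1|\,(1+|\xi|)^{d-2},
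\]
with $C$ depending only on $d$. Hence
\[
\|\eta\|^2\le C^{2\gamma}H_i^{2\gamma}\int_\CC|\xi|^{2\gamma-2}|\xi-1|^{2\gamma-2}(1+|\xi|)^{2\gamma(d-2)}dA ,
\]
and the integral converges since $0<\gamma<1/d$. Finally $|b_i|=\delta_i/H_i$. Thus \eqref{eq:CS} and \eqref{eq:j} give $-I(-1-\gamma)\ge c'\delta_i^2H_i^{-2-2\gamma}$ for every $i$. Summing over $i$ proves the proposition.
\end{proof}

We return to the family $P(y,x)$ and prove Theorem \ref{thm:analytic}. For a test function $\varphi(y,x)$ supported near the origin, denote by $J(y,s)$ and $I(y,s)$ the above integrals on the line over $y$. By \eqref{eq:lc} and Fubini's theorem,
\begin{equation}\label{eq:Fubini}
\mathcal Z(\varphi;s)=\int J(y,s)\,dy
\end{equation}
for $\re s>-1$, where $dy$ is Lebesgue measure in local coordinates.

We also fix a particular test function $\varphi_0=\chi(y)\psi(x)$. Here $\chi\ge0$, $\chi(0)>0$, $0\le\psi\le1$, and $\psi=1$ near $0$. We take the support of $\chi$ so small that $\psi=1$ on all the discs of Lemma \ref{lem:upper}. Then
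\begin{equation}\label{eq:lower}
(s+1)\mathcal Z(\varphi_0;s)\ge c\int\chi(y)W(y,-s)\,dy\qquad(-1<s<-1/2).
\end{equation}
The left-hand side is finite, so $\kappa\ge1$ by Lemma \ref{lem:integrable}. If $\kappa=1$, the right-hand side tends to $+\infty$ as $s\downarrow-1$, by Fatou's lemma. Then $\ma=1$ by Theorem \ref{thm:DLY}.

Assume that $\kappa>1$. By Lemmas \ref{lem:integrable} and \ref{lem:upper} (i), the integral $\int(s+1)J(y,s)\,dy$ is holomorphic for
\[
-\min\{\kappa,3/2\}<\re s<-1/2 .
\]
So \eqref{eq:Fubini} remains valid in this strip. By Theorem \ref{thm:DLY} we get $\ma\ge\min\{\kappa,3/2\}$.

Assume moreover that $\kappa<1+1/d$, and let $s$ be real and slightly greater than $-\kappa$. The function $1-\psi$ is non-negative and vanishes near the roots. Hence for $\varphi_0$ we have $J(y,s)\le\chi(y)I(y,s)$. Proposition \ref{prp:negative} gives
\[
\mathcal Z(\varphi_0;s)\le-c\int\chi(y)W(y,-s)\,dy .
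\]
The right-hand side tends to $-\infty$ as $s\downarrow-\kappa$. Thus $-\kappa$ is a pole, and $\ma\le\kappa$. This proves $\ma=\kappa$.

For the last assertion, $\ma<3/2$ implies $\kappa\le\ma$. If $\kappa<\ma\le1+1/d$, then what we have just proved gives $\ma=\kappa$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:arcs}}\label{sec:5}

We decompose the contact loci of $P$ on $U\times\Af^1$ according to the roots which lie close to the arc. Let $\ell\ge1$ and $(y,x)\in A_\ell$. The roots $r_j$ of $P(y,\cdot)$ are now Puiseux series in $t$. Write $P(y,x+\xi)=\sum_{j=0}^dp_j\xi^j$ and put
\begin{equation}\label{eq:e}
e=\max_{1\le j\le d}\frac{\ell-\ord p_j}{j}.
\end{equation}
Let $k$ be the largest $j$ attaining the maximum. Since $p_d=1$, we have $\ell/d\le e\le\ell$. By the theory of Newton polygons, $e$ is the smallest solution of
\begin{equation}\label{eq:disc}
\sum_{j=1}^d\min\{e,\ord(x-r_j)\}=\ell ,
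\end{equation}
and $k$ is the number of roots with $\ord(x-r_j)\ge e$.

Denote by $C^\ell_{e,k}$ the set of arcs in $A_\ell$ with these invariants. By \eqref{eq:e}, these sets form a finite partition of $A_\ell$ into cylinders, and $ke\in\ZZ$. For fixed $y$, the set of $x$ with $(y,x)\in C^\ell_{e,k}$ is a union of at most $d$ cosets of $t^{\lceil e\rceil}\CC[[t]]$.

\begin{lemma}\label{lem:codim}
If $k\ge2$, then $\codim C^\ell_{e,k}\ge\kappa\ell+\lceil e\rceil-e$.
\end{lemma}

\begin{proof}
Let $Y_a$ be the cylinder of arcs on $U$ whose lifts to $B$ have orders $a=(a_F)$ along the divisors $F$. Its codimension is $\nu(a)=\sum a_F\nu_F$. The codimension of $\{\ord\Delta\ge N\}$ tends to infinity with $N$. So it suffices to bound the codimension of $C^\ell_{e,k}\cap\{y\in Y_a\}$ for each $a$.

Suppose that this set contains an arc $(y,x)$. Choose a root $r_i$ with $\ord(x-r_i)\ge e$, and put
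\[
\rho=\max_{j\ne i}\ord(r_i-r_j),\qquad h=\rho+\sum_{j\ne i}\ord(r_i-r_j).
\]
The exponents in \eqref{eq:monomial} are totally ordered. Hence $\rho=\sum a_F\rho_i(F)$ and $h=\sum a_Fh_i(F)$, for a local numbering of the roots. The definition of $\kappa$ gives
\[
\nu(a)+\rho\ge\kappa h .
\]
Since $k\ge2$, we have $\rho\ge e$. The function $\e\mapsto\sum_j\min\{\e,\ord(r_i-r_j)\}$ takes the value $\ell$ at $e$ and the value $h$ at $\rho$. Its slope between these points is at least $2$. Thus $h\ge\ell+2(\rho-e)$, and
\[
\nu(a)+e\ge\kappa\ell+(2\kappa-1)(\rho-e)\ge\kappa\ell .
\]
The codimension in question is at least $\nu(a)+\lceil e\rceil$, and the lemma follows.
\end{proof}

The next proposition is stated in a form that we will use again in Section \ref{sec:6}.

\begin{proposition}\label{prp:sign}
Assume that $\kappa<2$, and that for all sufficiently divisible $m$ we have
\begin{equation}\label{eq:hyp}
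\codim C^{m-1}_{e,k}\ge\kappa m\quad\text{whenever }e\notin\ZZ .
\end{equation}
Then $\deg D_m(U\times\Af^1,P)=1-\kappa m$ for all sufficiently divisible $m$.
\end{proposition}

\begin{proof}
We may assume that $\kappa m\in\ZZ$. We will show that each $C=C^{m-1}_{e,k}$ contributes
\begin{equation}\label{eq:shape}
c\,\LL^{1-\kappa m}+(\text{terms of lower degree}),\qquad c\ge0,
\end{equation}
to $D_m$, and that $c>0$ at least once.

First let $e\in\ZZ$. Let $\overline C$ be the constructible set of pairs $(y\bmod t^m,\ x\bmod t^e)$ with $(y,x)\in C$. Write $x=x_0+t^e\xi$, where $x_0$ is a polynomial of degree less than $e$. Then
\[
P(y,x)\equiv t^{m-1}Q(\xi(0))\pmod{t^m}.
\]
Here $Q$ is a polynomial of degree exactly $k$, whose coefficients are regular functions on $\overline C$. Let $R\subset\overline C\times\Af^1$ be its zero set. With $\lambda=\LL^{-nm+m-e}$ we have
\[
\mu(C)=\lambda[\overline C],\qquad \LL\,\mu(C\cap A_m)-\mu(C)=\lambda\bigl([R]-[\overline C]\bigr).
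\]
The projection $R\to\overline C$ is surjective and has finite fibres. If $k=1$, it is bijective and the contribution is zero.

If $k\ge2$, then $R$ has the same dimension as $\overline C$, and at least as many components of maximal dimension. By Lemma \ref{lem:codim},
\[
\codim C\ge\kappa m-\kappa>\kappa m-2 .
\]
Codimensions are integers, so $\codim C\ge\kappa m-1$. Hence the contribution has the form \eqref{eq:shape}.

Next let $e\notin\ZZ$. By \eqref{eq:hyp} and \eqref{eq:leading}, the contribution again has the form \eqref{eq:shape}. In this case $c$ is the number of components of $C\cap A_m$ of codimension $\kappa m$.

It remains to find such a component. Choose $F$ and $i$ which attain the minimum in Definition \ref{dfn:kappa}. For a positive multiple $a$ of $d!$, put
\[
m=a\,h_i(F),\qquad e_0=a\,\rho_i(F).
\]
These are positive integers, and the numbers $m$ obtained in this way include all sufficiently divisible integers. Let $Y$ be the cylinder of arcs on $U$ whose lifts have order $a$ along $F$ and order $0$ along the other divisors. Since $d!$ divides $a$, all roots of $P(y,\cdot)$ lie in $\CC[[t]]$ for $y\in Y$. Consider
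\[
\Gamma=\{y\in Y\}\cap\bigcup_{k\ge2}C^m_{e_0,k}\ \subset A_m .
\]
For each $y\in Y$, the arc $(y,r_i)$ lies in $\Gamma$ for a suitable numbering of the roots. Therefore
\[
\codim\Gamma=a\nu_F+e_0=\kappa m .
\]
For $(y,x)\in\Gamma\cap C^m_{e_0,k}$, all finite orders $\ord(x-r_j)$ are integers. So the left-hand side of \eqref{eq:disc} is linear with slope $k$ on $[e_0-1,e_0]$. It follows that $(y,x)\in C^{m-1}_{e_0-1/k,\,k}$, and $e_0-1/k\notin\ZZ$. Hence $c>0$ for one of these cylinders.
\end{proof}

Now assume that $\kappa<1+1/d$ and $\kappa m\in\ZZ$. If $e\notin\ZZ$, then $k\ge2$ and $\lceil e\rceil-e\ge1/k\ge1/d$. By Lemma \ref{lem:codim},
\[
\codim C^{m-1}_{e,k}\ge\kappa m-\kappa+\frac1d>\kappa m-1 .
\]
This gives \eqref{eq:hyp}, and Theorem \ref{thm:arcs} follows. \qed

\section{Singularities of corank at most four}\label{sec:6}

In this section we prove Theorem \ref{thm:main} in case (ii). For this we need one boundary case which Corollary \ref{cor:jet} does not cover.

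\begin{proposition}\label{prp:cubic}
Let $g$ be a function on a smooth fourfold. Assume that it has multiplicity $3$ at $p$ and that $\ma_p(g)=4/3$. Then $g$ has jet exponent $4/3$ at $p$.
\end{proposition}

\begin{proof}
Let $S=\{g_3=0\}\subset\PP^3$ be the projectivized tangent cone. We first show that $S$ is irreducible and has only isolated double points. In each case below, the indicated weights, for small $\e>0$, give ${\rm wt}(g)\ge3$ and have sum less than $4$. This contradicts \eqref{eq:weights}.
\begin{itemize}
\item If $g_3$ does not involve $x_4$, take $(1,1,1,1-\e)$.
\item If $x_1$ divides $g_3$, take $(1+2\e,1-\e,1-\e,1-\e)$.
\item If $g_3\in(x_1,x_2)^2$, take $(1+\e,1+\e,1-2\e,1-2\e)$.
\end{itemize}
So $S$ has no triple point, is irreducible, and is not singular along a line. A general plane section of $S$ is an irreducible cubic, which has at most one singular point. Hence any singular curve of $S$ would be a line, and our claim follows.

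Consider the pairs consisting of a smooth point of $S$ and a line having contact of order at least $3$ with $S$ at this point. The second fundamental form of $S$ does not vanish identically, so these pairs form a family of dimension at most $2$. Hence a general point $O\in\PP^3\setminus S$ lies on only finitely many such lines. Moreover, it lies on none of the tangent cones of $S$ at its singular points.

Apply the Weierstrass preparation theorem with the $x$-axis in the direction $O$. After a translation in $x$, we may replace $g$ by
\[
P=x^3+a(y)x+b(y),
\]
where $a$ and $b$ vanish to order at least $2$ and $3$ at $0\in U$. Let $a_2$ and $b_3$ be their terms of degree $2$ and $3$. A common zero of $a_2$ and $b_3$ in $\PP^2$ gives a line through $O$ with triple contact with $S$. By the choice of $O$, there are finitely many common zeros, and the points of contact are smooth points of $S$. The latter means that the differential of $b_3$ is non-zero at each common zero.

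Let $U_1\to U$ be the blow-up of $0$, and let $u$ be a local equation of the exceptional divisor. Write $a=u^2a'$ and $b=u^3b'$, and put $T=\{a'=b'=0\}$. Then $T\cap\{u=0\}$ is finite, and at its points $(u,b')$ is part of a coordinate system. After shrinking $U$, we may also assume that $\dim T\le1$ and that $\{b'=0\}$ is smooth along $T$.

By Theorem \ref{thm:analytic} we have $\kappa=4/3$. As in the proof of Corollary \ref{cor:jet}, it is enough to verify \eqref{eq:hyp} for $m$ divisible by $3$. If $e\notin\ZZ$ and $k=2$, then $\lceil e\rceil-e=1/2$, and \eqref{eq:hyp} follows from Lemma \ref{lem:codim}.

Let $k=3$, so that $e=(m-1)/3$. The sum of the roots is zero. Hence, on $C=C^{m-1}_{e,3}$, the series $x$ and all the roots have order at least $e$. Therefore
\[
\ord x\ge m/3,\qquad\ord a\ge2m/3,\qquad P\equiv b\pmod{t^m}.
\]
It follows that $C\cap A_m\subset C^m_{m/3,3}$. This set has codimension at least $\kappa m$ by Lemma \ref{lem:codim}.

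On $C\setminus A_m$ we have $\ord b=m-1$. Lift $y$ to $U_1$ and put
\[
i=\ord u,\qquad j=\ord b'=m-1-3i .
\]
Since $3$ does not divide $m-1$, we have $j>0$. Also $\ord a'\ge2m/3-2i>0$. So the lifted arc passes through $T$. Near $T$, the conditions $\ord u=i$ and $\ord b'=j$ have codimension $i+j$. Passing through $T$ is a further non-trivial condition. Indeed, $T$ contains no component of $\{b'=0\}$ and no component of $\{u=b'=0\}$.

The Jacobian of $U_1\to U$ is $u^2$ up to a unit. Hence these arcs $y$ form a set of codimension at least $(i+j+1)+2i=m$ in the arc space of $U$. Adding the condition $\ord x\ge m/3$ gives
\[
\codim(C\setminus A_m)\ge m+m/3=\kappa m .
\]
This proves \eqref{eq:hyp}, and Proposition \ref{prp:sign} completes the proof.
\end{proof}

\begin{theorem}\label{thm:corank}
Let $f$ have a singular point $p$ at which the Hessian has corank at most $4$. Then $f$ has jet exponent $\ma_p(f)$ at $p$.
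\end{theorem}

\begin{proof}
By the splitting lemma in the henselian local ring, we may assume that
\[
f=g(y_1,\dots,y_c)+z_1^2+\dots+z_r^2 ,
\]
where $c\le4$ and $g$ vanishes to order at least $3$. Adding a square increases the minimal exponent by $1/2$. By Proposition \ref{prp:easy} (ii), it has the same effect on the jet exponent.

If $g=0$, then $r\ge1$, and we start from $z_1^2$, to which Proposition \ref{prp:easy} (i) applies. Otherwise it suffices to treat $g$. Let $d\ge3$ be its multiplicity. By \eqref{eq:weights} we have $\ma(g)\le c/d$. So $\ma(g)<1+1/d$, unless $c=4$, $d=3$ and $\ma(g)=4/3$. We apply Corollary \ref{cor:jet} in the first case and Proposition \ref{prp:cubic} in the second.
\end{proof}

Theorem \ref{thm:corank} and Proposition \ref{prp:divisor} prove Theorem \ref{thm:main} in case (ii). In particular, \eqref{eq:question} holds at every singular point of every reduced hypersurface in a smooth variety of dimension at most four.

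\end{document}
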